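\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sor}{S^{\mathrm{or}}}
\newcommand{\Xor}{X^{\mathrm{or}}}
\newcommand{\QEDline}{\par\noindent\textbf{QED.}\par}

\title{An exactly Brownian process for assessing the calibration of individualized treatment effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sadatsafavi, Hoogland, Debray and Petkau showed that, in a randomized trial with a binary outcome, the cumulative prediction errors of a moderately calibrated model for individualized treatment effects (ITEs) converge to Brownian motion. Their theorem needs the true baseline risks, and their risk-free alternative is heuristic. We remove both the need for these risks and the large-sample approximation. From predicted ITEs, treatment assignments and outcomes alone, we construct a randomized process that under moderate calibration is exactly a standard Brownian motion, for every sample size and every distribution of patients. Tests based on it therefore have exactly their nominal level. As the sample grows, the process merges with the one that would be built from the true risks, with no smoothness assumption. The usual tests are consistent, and the process retains all the local information about calibration in the data. The main tool is a Skorokhod-type embedding of a bounded martingale that uses the observed increments but not their distribution. We also give a simpler process that is asymptotically equivalent. Finally, we find the limit of the heuristic process, which is not standard Brownian motion unless the predicted ITE is constant, and we show how to correct it.
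\end{abstract}

\section{Introduction}

A prediction of individualized treatment effect (ITE) is meant to be weighed against the harms and costs of treatment, so its numerical value matters. An ITE model is \emph{moderately calibrated} \citep{vancalster} if patients who are given the same prediction benefit, on average, by the predicted amount. Checking this in a validation trial is harder than checking a risk model, because no patient's benefit is ever seen.

For risk models, one can sort patients by their predictions and follow the running total of the errors. This device, familiar from regression model checks \citep{stute}, was developed for calibration by Tygert \citep{tygert}, Arrieta-Ibarra et al.\ \citep{arrieta}, and Sadatsafavi and Petkau \citep{sp}. Sadatsafavi et al.\ \citep{source} carried it over to ITEs. They proved that a `conditional' process converges to Brownian motion under moderate calibration. That process is built from the true baseline risks, and they report inflated type I error when inaccurate risks are substituted. They also proposed a `marginal' process that needs no risks, but left its limit open.

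Related methods avoid known risks by estimating nuisance quantities. Xu and Yadlowsky \citep{xu} estimate a calibration error from unbiased effect scores. Li and Imai \citep{liimai} obtain uniform bands for sorted average effects from an estimated Gaussian reference process. Lu and Song \citep{lusong} test heterogeneity and parametric specifications of the conditional effect with a multiplier bootstrap. Cho et al.\ \citep{cho} give sequential tests for conditional mean and effect functions, and Liu et al.\ \citep{liu} give a goodness-of-fit test based on matching. The level guarantees of these tests and bands are asymptotic.

For a single bounded mean, finite-sample validity is known to be compatible with asymptotic efficiency. Vlassis and Thomas \citep{vlassis} proved that Gaffke's test is valid, Ming et al.\ \citep{ming} established its efficiency, and Martinez-Taboada and Ramdas \citep{betting} obtained both properties by betting, with validity under martingale dependence. These results bound the error probability of particular tests. They do not provide a process with a known null distribution, which is what a cumulative calibration plot calls for.

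Our aim is to provide such a process, with no loss of asymptotic power relative to knowing the risks. After fixing notation and reviewing the two processes of \citep{source}, we show that the conditional process can be freed from the true risks (Theorem~\ref{th:self}). We then develop a distribution-free embedding (Theorem~\ref{th:embed}) and use it to make the process exactly Brownian (Theorem~\ref{th:exact}, our main result). To our knowledge, both the embedding and the exact process are new. We go on to prove efficiency (Theorem~\ref{th:power}) and to settle the behavior of the marginal process (Theorem~\ref{th:marg}). Examples and a discussion follow, and the longer proofs are in the appendices.

\section{Methods}

\subsection{Notation and context}

Each of $n$ patients has a record $(\delta,\pi,Y^{(0)},Y^{(1)})$. Here $\delta\in(-1,1)$ is the predicted risk reduction, $\pi$ is an optional predicted baseline risk, and $Y^{(0)},Y^{(1)}\in\{0,1\}$ are the potential outcomes. The assignment is $a\in\{0,1\}$ and the observed outcome is $Y=Y^{(a)}$. Our standing assumption is that
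\begin{center}
\emph{the records are iid, and the vector of assignments is independent of them.}
\end{center}
This covers simple, complete and permuted-block randomization. We condition throughout on the assignments in order of enrollment. Let $\lambda_n$ be the fraction treated. In limit statements we assume, as in \citep{source}, that $\lambda_n\to\lambda\in(0,1)$. The null hypothesis is
\[
H_0:\quad \E(Y^{(0)}-Y^{(1)}\mid\delta)=\delta .
\]

Ties in $\delta$ are allowed and are broken at random. Formally, if $F$ is the distribution function of $\delta$ and $R$ is an independent uniform variable, then $U=F(\delta-)+R\{F(\delta)-F(\delta-)\}$ is uniform and $\delta=F^{-1}(U)$. We index patients so that $U_1<\dots<U_n$, which does not require knowing $F$. Functions of $\delta$ are regarded as functions of $U$. Put
\begin{gather*}
m_a(u)=\E(Y^{(a)}\mid U=u),\qquad \theta=m_0-m_1-\delta,\\
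\sigma^2=\frac{m_0(1-m_0)}{1-\lambda}+\frac{m_1(1-m_1)}{\lambda},\qquad v(t)=\int_0^t\sigma^2(u)\,du,\qquad V=v(1).
\end{gather*}
Thus $m_0$ is the true baseline risk, and $H_0$ says that $\theta=0$. The functions $m_0,m_1$ are only assumed measurable. We have $V>0$ unless $\delta$ determines both potential outcomes.

We write $A_k=\sum_{i\le k}a_i$ and $\bar a_k=A_k/k$. The symbol $W$ denotes standard Brownian motion, $\|\cdot\|$ the supremum norm, and $\Rightarrow$ weak convergence. The \emph{polygon} through given points is their linear interpolation, started at $(0,0)$.

\subsection{The conditional and marginal processes}

With the convention $0/0=0$, the conditional process of \citep{source} has increments and cumulative variances
\begin{align}
\Xor_k&=\frac{(1-a_k)\{Y_k-m_0(U_k)\}}{1-\bar a_k}-\frac{a_k\{Y_k-m_0(U_k)+\delta_k\}}{\bar a_k},\label{eq:oracle}\\
s_k^2&=\sum_{i\le k}\left[\frac{(1-a_i)\,m_0(U_i)\{1-m_0(U_i)\}}{(1-\bar a_i)^2}+\frac{a_i\,m_1(U_i)\{1-m_1(U_i)\}}{\bar a_i^2}\right].\nonumber
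\end{align}
Let $\Sor$ be the polygon through $(s_k^2/s_n^2,\ \sum_{i\le k}\Xor_i/s_n)$. We call it the \emph{oracle} process, since it uses the true risks. The main theorem of \citep{source} states that $\Sor\Rightarrow W$ under $H_0$, when there are no ties and the risks are bounded away from 0 and 1.

Two tests are applied to such a path $S$. The BM test refers $\|S\|$ to the law of $\sup_{[0,1]}|W|$. The bridge test combines, by Fisher's method, the p-values of $|S(1)|$ and $\sup_t|S(t)-tS(1)|$, which are independent when $S$ is Brownian.

For the marginal process, let $\hat p_{0k}$ and $\hat p_{1k}$ be the event rates in the two arms among the first $k$ patients, and put
\[
B_k=k(\hat p_{0k}-\hat p_{1k}),\qquad
\tilde s_k^2=k^2\left\{\frac{\hat p_{0k}(1-\hat p_{0k})}{k-A_k}+\frac{\hat p_{1k}(1-\hat p_{1k})}{A_k}\right\}.
\]
Its time values are $\tilde s_k^2/\tilde s_n^2$ and its location values are $\tilde S_k=(B_k-\sum_{i\le k}\delta_i)/\tilde s_n$.

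\subsection{Processes that do not need the true risks}

\subsubsection{A reverse martingale}

We replace $m_0(U_k)$ in \eqref{eq:oracle} by a \emph{working risk} $r_k$ in the interval $J(\delta_k)=[\max(0,\delta_k),\min(1,1+\delta_k)]$, so that $r_k$ and $r_k-\delta_k$ are both probabilities. We consider two choices.
\begin{itemize}
\item \emph{Fixed risks:} $r_k=\pi_k$, where $\pi_k\in J(\delta_k)$ may be arbitrarily inaccurate. If the model supplies no risks, one can take $\pi=(1+\delta)/2$.
\item \emph{Running risks:} $r_k$ is the point of $J(\delta_k)$ nearest to the average of $Y_j+a_j\delta_j$ over $k<j\le\min(k+w,n)$, where $w=\lceil\sqrt n\rceil$. An empty average is taken to be $1/2$.
\end{itemize}
Let $b=2/\min(\lambda_n,1-\lambda_n)$, or $b=2$ if an arm is empty. Let $I_k$ indicate that $\min(\bar a_k,1-\bar a_k)\ge1/b$. Define the scores
\begin{equation}\label{eq:score}
X_k=I_k\left[\frac{(1-a_k)(Y_k-r_k)}{1-\bar a_k}-\frac{a_k(Y_k-r_k+\delta_k)}{\bar a_k}\right],\qquad Q_k=\sum_{i\le k}X_i^2 .
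\end{equation}
They satisfy $|X_k|\le b$. Let $\G_k$ be generated by $U_1,\dots,U_n$ and by the assignments and records of patients $k+1,\dots,n$. These $\sigma$-fields grow as $k$ decreases, and $X_k$ is $\G_{k-1}$-measurable.

\begin{lemma}\label{lem:mart}
For either choice of working risks, $\E(X_k\mid\G_k)=I_k\,\theta(U_k)$. In particular, under $H_0$ the sequence $X_n,X_{n-1},\dots,X_1$ is a martingale difference sequence.
\end{lemma}

\begin{proof}
The sorting permutation is uniform and independent of the sorted records. Hence $(a_1,\dots,a_n)$ is a uniformly random arrangement of $A_n$ ones, independent of those records. Given the $U_i$, the records are independent. Now $A_k$ is $\G_k$-measurable, and given $\G_k$ the assignment $a_k$ is Bernoulli$(\bar a_k)$ and independent of record $k$. The working risk is determined by $\G_k$ and record $k$. Averaging \eqref{eq:score} over $a_k$ therefore gives $I_k(Y_k^{(0)}-Y_k^{(1)}-\delta_k)$, whose mean given $\G_k$ is $I_k\theta(U_k)$.
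\end{proof}

In other words, the weights $\bar a_k$ in \eqref{eq:oracle} are exact treatment probabilities when the sample is read backwards. The cancellation of $r_k$ is then that of augmented inverse probability weighting \citep{robins}. Its use with sequentially learned regressions is familiar from adaptive experiments \citep{hadad}.

\subsubsection{Approach 1: A self-normalized process}

An inaccurate working risk changes the variance of the scores but not their mean. We therefore standardize by the observed sum of squares, as is classical for martingales \citep{hallheyde}. Let $\widehat S$ be the polygon through $(Q_k/Q_n,\ \sum_{i\le k}X_i/\sqrt{Q_n})$, with $\widehat S=0$ if $Q_n=0$. Put
\[
V_\pi=\frac{\E(Y^{(0)}-\pi)^2}{1-\lambda}+\frac{\E(Y^{(1)}-\pi+\delta)^2}{\lambda}.
\]

\begin{theorem}\label{th:self}
Assume $H_0$.
\begin{enumerate}
\item[(a)] $\widehat S\Rightarrow W$ in $C[0,1]$, for fixed risks if $V_\pi>0$ and for running risks if $V>0$. This remains true if the law of the records changes with $n$, provided that the relevant variance stays bounded away from zero.
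\item[(b)] For running risks and any fixed law with $V>0$, $\|\widehat S-\Sor\|\to0$ in probability.
\end{enumerate}
\end{theorem}

The proof is in Appendix 2. Part (a) gives asymptotic validity uniformly over the null hypothesis, and with fixed risks it involves no smoothing. Part (b) says that the oracle path itself can be recovered from the data. Together they also extend the theorem of \citep{source} to ties and to risks that reach 0 or 1.

\subsubsection{A distribution-free embedding in Brownian motion}

A Skorokhod embedding represents a martingale as a Brownian motion observed at random times \citep{hallheyde,obloj}. It cannot be carried out on data, since it uses the conditional distributions of the increments, which here depend on the unknown risks. We show that an embedding with a small spatial error can be carried out without them.

The input is a list of numbers $x_1,\dots,x_N\in[-c,c]$. Write $M_k=\sum_{j\le k}x_j$, $q_k=\sum_{j\le k}x_j^2$, and $\rho(z)=\exp(-|z|/c)/(2c)$. We also need one stopped Brownian path. Run $W$ until the first time $\eta$ at which it is one unit above its running minimum, and call $y=-\min_{t\le\eta}W(t)$ the \emph{depth} of the path. Then $W(\eta)=1-y$, and $y$ is standard exponential (Appendix 1). Let $\mathbb B$ be the law of this stopped path. The construction has two steps, and all draws use fresh randomness.

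\emph{Step 1 (multipliers).} Draw $z_N$ from the density $\rho$, and draw standard exponential variables $E_1,\dots,E_N$. For $k=N,N-1,\dots,1$, let $y_k$ be the smallest nonnegative solution of the piecewise linear equation
\begin{equation}\label{eq:mult}
y_k+\frac{|z_k+x_ky_k|-|z_k|}{c}=E_k,\qquad\text{and set}\qquad z_{k-1}=z_k+x_ky_k .
\end{equation}

\emph{Step 2 (path).} For each $k$, draw a path $\omega_k$ from $\mathbb B$ conditioned on having depth $y_k$, and let $\eta_k$ be its duration. Join end to end the rescaled paths $t\mapsto x_k\omega_k(t/x_k^2)$, $0\le t\le x_k^2\eta_k$, for $k=1,\dots,N$. A piece with $x_k=0$ is empty. The $k$th piece ends at time $\tau_k=\sum_{j\le k}x_j^2\eta_j$. After $\tau_N$, continue with an independent Brownian motion. Call the result $\beta$.

The $k$th piece changes $\beta$ by $x_k(1-y_k)=x_k+z_k-z_{k-1}$. So, for every input,
\begin{equation}\label{eq:track}
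\beta(\tau_k)=M_k+z_k-z_0 .
\end{equation}

\begin{theorem}\label{th:embed}
Let $x_1,\dots,x_N$ be any martingale difference sequence with respect to a filtration $(\mathcal F_k)_{k\ge0}$, with $|x_k|\le c$. Then $\beta$ is a standard Brownian motion independent of $\mathcal F_0$, each $z_k$ has density $\rho$, and
\[
\E\max_{k\le N}(\tau_k-q_k)^2\le\frac83\,\E\sum_{k\le N}x_k^4 .
\]
\end{theorem}

The proof is in Appendix 1. The spatial error in \eqref{eq:track} does not accumulate: it is a difference of two Laplace variables of scale $c$, however large $k$ is. The reason for exactness is that the joint density of the multipliers depends on the input through factors that are affine in each $x_k$. Only the conditional means of the $x_k$ enter when these factors are averaged.

Several ingredients have precedents. The stopping rule is the Az\'ema--Yor embedding of a centered exponential variable (see \citep{obloj}). Equation \eqref{eq:mult} resembles the event-time rule of rejection-free Monte Carlo \citep{peters}. Self-balancing walks also keep a weighted sum small through a stationary law \citep{als,lss}. Exponential multipliers appear in Gaffke's test, whose validity proof uses a related identity for exponential shifts \citep{vlassis}. Updating the law of a hidden variable by factors affine in the observations is the idea behind stochastic localization \citep{eldan} and testing by betting \citep{betting}. For continuous paths, Vovk \citep{vovk} proved a probability-free reduction to Brownian motion.

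\subsubsection{Approach 2: An exactly Brownian process}

It remains to bring $\beta$ to the unit interval. Rescaling by $q_N$ would destroy exactness, because $q_N$ and $\beta$ are dependent. We obtain the time horizon from a vanishing fraction of the sample instead.

If arm $a$ has $n_a$ patients, set aside the first $\lfloor n_an^{-1/3}\rfloor$ enrolled in it. These $n'$ patients form the \emph{pilot}, and the other $N=n-n'$ form the \emph{main sample}. Treat each as a trial of its own, and compute its scores \eqref{eq:score} with running risks. Let $Q'$ be the sum of squared pilot scores. Apply Steps 1 and 2 to the main-sample scores in reverse order, $x_k=X_{N+1-k}$, with $c=b\log(n+3)$, where $b$ is that of the main sample. Finally put
\begin{equation}\label{eq:What}
T=1+\frac{NQ'}{\max(n',1)},\qquad \widehat W(t)=\frac{\beta(T)-\beta(T-Tt)}{\sqrt T},\quad 0\le t\le1 .
\end{equation}
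The reversal of time restores the order from small to large predicted ITEs.

\begin{theorem}\label{th:exact}
The process $\widehat W$ has the following properties.
\begin{enumerate}
\item[(a)] Under $H_0$, for every $n$, every allocation and every law of the records, $\widehat W$ is exactly a standard Brownian motion on $[0,1]$.
\item[(b)] Under any fixed law satisfying $H_0$ with $V>0$, $\|\widehat W-\Sor\|\to0$ in probability.
\item[(c)] Under any fixed law violating $H_0$, $\|\widehat W\|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

The proof is in Appendix 3. By (a), the BM and bridge tests applied to $\widehat W$ have exactly uniform p-values, as does any other statistic with a continuous Brownian null distribution. By (b), they agree with the oracle tests in large samples. By (c), both are consistent, since $\|S\|\le|S(1)|+\sup_t|S(t)-tS(1)|$. The window $w$, the pilot size and the scale $c\ge b$ play no part in (a).

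Some randomization is unavoidable in (a), because with constant $\delta$ the data take finitely many values. It can be removed from the final p-value $\hat p$ by quantile aggregation \citep{meinshausen}. Fix $\kappa\in(0,1)$, and let $\hat p_\kappa$ be the $\kappa$-quantile of $\hat p$ given the data. Under $H_0$, Markov's inequality gives
\[
P(\hat p_\kappa/\kappa\le\alpha)=P\{P(\hat p\le\kappa\alpha\mid\text{data})\ge\kappa\}\le\alpha .
\]
So $\hat p_\kappa/\kappa$ is a non-randomized p-value that is valid for every $n$. Without ties, (b) shows that it is asymptotically the oracle p-value divided by $\kappa$, and $\kappa$ may be taken close to one.

\subsection{Power against local miscalibration}

Fix a law $P$ satisfying $H_0$ with $V>0$. For bounded measurable functions $f_0,f_1$ of $\delta$, consider the local alternative that keeps the law of $\delta$ and has risks $m_a+n^{-1/2}m_a(1-m_a)f_a$. Its miscalibration is $n^{-1/2}\vartheta$, where
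\[
\vartheta=m_0(1-m_0)f_0-m_1(1-m_1)f_1 .
\]
The ratio $f=\vartheta/\sigma^2$ is bounded. Many local alternatives share the same $\vartheta$, and we call the one with $f_0=f/(1-\lambda)$ and $f_1=-f/\lambda$ \emph{least favorable}. Define a drift $\mu_\vartheta\in C[0,1]$ by
\[
\mu_\vartheta\{v(u)/V\}=V^{-1/2}\int_0^u\vartheta .
\]

\begin{theorem}\label{th:power}
\leavevmode
\begin{enumerate}
\item[(a)] Under any local alternative, $\E\phi(\widehat W)\to\E\phi(W+\mu_\vartheta)$ for every bounded measurable function $\phi$ on $C[0,1]$.
\item[(b)] Let $\psi_n$ be any tests based on the observations $(\delta_i,a_i,Y_i)$, possibly randomized and possibly using knowledge of $P$, with $\limsup\E_P\psi_n\le\alpha$. Every subsequence has a further subsequence with the following property. There is a measurable $\phi:C[0,1]\to[0,1]$ with $\E\phi(W)\le\alpha$ such that, for every $\vartheta$, the power of $\psi_n$ at the least favorable alternative tends to $\E\phi(W+\mu_\vartheta)$.
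\end{enumerate}
\end{theorem}

The proof, in Appendix 4, follows Le Cam's argument for limit experiments \citep{vdv}. The test $\phi(\widehat W)$ has level at most $\alpha$ for every $n$ and every null law. By (a), its limiting power is the same at \emph{all} local alternatives with miscalibration $\vartheta$. By (b), this is at least the worst-case limiting power of $\psi_n$ over those alternatives. In this sense, neither exactness nor ignorance of the risks costs any local power.

\subsection{The limit of the marginal process}

For a function $f$ on $[0,1]$ let $\D_t(f)=\int_0^tf^2-t^{-1}(\int_0^tf)^2$, with $\D_0(f)=0$, and define
\[
g=\frac{m_0}{1-\lambda}+\frac{m_1}{\lambda},\qquad v^\dagger(t)=v(t)+\lambda(1-\lambda)\D_t(g).
\]

\begin{theorem}\label{th:marg}
Under a fixed law satisfying $H_0$ with $V>0$, as processes on $[0,1]$ with the supremum norm,
\[
\frac{1}{\sqrt n}\Big(B_{\lfloor nt\rfloor}-\sum_{i\le nt}\delta_i\Big)\Rightarrow W\{v^\dagger(t)\},
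\qquad
\frac{\tilde s^2_{\lfloor nt\rfloor}}{n}\to v^\dagger(t)+\D_t(\delta)\ \text{ in probability}.
\]
Consequently, with $\gamma=v^\dagger(1)/\{v^\dagger(1)+\operatorname{Var}(\delta)\}$,
\[
\tilde S_n\Rightarrow\mathrm{Normal}(0,\gamma),\qquad \max_k|\tilde S_k|\Rightarrow\sqrt\gamma\,\sup_{[0,1]}|W| .
\]
\end{theorem}

The proof is in Appendix 5. Unless $\delta$ is constant, $\gamma<1$. The marginal process then does not converge to standard Brownian motion, and its BM test is conservative. This is a process version of the conservativeness of Neyman's variance estimator under heterogeneous effects. Here the excess variance can be computed from the predictions: replacing $\tilde s_k^2$ by
\[
\tilde s_k^2-\sum_{i\le k}(\delta_i-\bar\delta_k)^2,\qquad \bar\delta_k=\frac1k\sum_{i\le k}\delta_i,
\]
removes the term $\D_t(\delta)$ and restores the Brownian limit. The corrected process still has more variance than the oracle, by $\lambda(1-\lambda)\operatorname{Var}\{g(U)\}$ per patient.

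\section{Analytical examples}

The figures below are large-sample limits computed from the theorems, not simulation results. We take $\lambda=1/2$ and the BM test at the 5\% level, whose critical value is 2.241.

\emph{Inaccurate baseline risks.} Suppose that the model correctly predicts no effect, but predicts a risk of 0.1 when the true risk is 0.2. The conditional process built from the predicted risks is standardized by a variance of 0.36 per patient, whereas $V_\pi=0.68$. Its limiting rejection rate is $P(\sup|W|>2.241\sqrt{0.36/0.68})\approx0.21$. With the same predicted risks, the test based on $\widehat S$ has limiting rate 0.05. The test based on $\widehat W$ has rate 0.05 at every sample size.

\emph{Heterogeneous effects.} Let $\delta$ be uniform on $(-d,d)$, with $m_0=(1+\delta)/2$ and $m_1=(1-\delta)/2$. Then $g$ is constant and $\gamma=1-d^2/3$. For $d=0.9$, the marginal test has limiting size about 0.017. For $d=0.1$, its size exceeds 0.049. The discrepancy is thus very small when the predicted effects vary little, which agrees with the simulations in \citep{source}.

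\emph{Heterogeneous risks.} Let $m_0(u)=0.1+0.8u$ and $\delta=\epsilon u$, under $H_0$. As $\epsilon\downarrow0$, $V\to0.787$ and $v^\dagger(1)\to1$. The terminal variance of the corrected marginal process is about 27\% larger than that underlying $\widehat W$, or $\widehat S$ with running risks.

\section{Discussion}

We have shown that the Brownian law of cumulative ITE errors needs neither the true baseline risks nor a large sample. The process $\widehat W$ has this law exactly, is asymptotically the oracle process, and loses no local power. Theorem~\ref{th:exact}(a) uses only that the outcomes are bounded, so it holds unchanged for outcomes in $[0,1]$. Theorem~\ref{th:embed} applies to any null hypothesis under which bounded scores are martingale differences.

The two approaches serve different purposes. The process $\widehat S$ uses all patients, needs no randomization beyond tie-breaking, and is the natural one to plot. It requires only small changes to the conditional process of \citep{source}. The process $\widehat W$ is for settings in which a finite-sample guarantee is wanted. Its pilot and its randomization are negligible in the limit, but they may cost appreciable power in trials of moderate size. We have not studied this numerically.

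Some questions remain open. We prove no rate in Theorem~\ref{th:exact}(b). Our embedding tracks the cumulative sums to order $n^{1/4}\sqrt{\log n}$ (Lemma~\ref{lem:close}), as Skorokhod's does. We do not know whether a distribution-free construction can reach the order $\log n$ available for iid bounded variables with a known law \citep{kmt}. Theorem~\ref{th:power} concerns tests based on $(\delta,a,Y)$, and further prognostic covariates can reduce the variance. Finally, covariate-adaptive allocation, observational data and censored outcomes fall outside our assumptions.

\section*{Appendix 1: Proof of the embedding theorem}

\emph{The stopped path.} Let $\underline W$ be the running minimum of $W$. By L\'evy's theorem \citep[Chapter VI]{revuzyor}, the process $W-\underline W$ has the law of $|W|$. So $\eta$ has the law of the exit time of $W$ from $[-1,1]$, which has mean 1, variance $2/3$ and finite moments of all orders. For $s>0$, It\^o's formula shows that $e^{s\underline W}\{1+s(W-\underline W)\}$ is a local martingale, and it is bounded up to time $\eta$. Optional stopping gives $\E e^{-sy}=1/(1+s)$, so the depth is standard exponential.

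\emph{The law given the input.} Put $h(z)=\operatorname{sign}(z)/c$, so that $\rho'=-h\rho$ away from zero. The left side of the equation in \eqref{eq:mult} is continuous and nondecreasing in $y_k$, starts at zero and is unbounded. Hence, given the input and the earlier draws,
\[
P(y_k>y)=e^{-y}\rho(z_k+x_ky)/\rho(z_k).
\]
Differentiating in $y$ shows that $y_k$ has density
\begin{equation}\label{eq:ell}
e^{-y_k}\,\ell_k,\qquad \ell_k=\{1+x_kh(z_{k-1})\}\frac{\rho(z_{k-1})}{\rho(z_k)} .
\end{equation}
Thus $\omega_k$ has density $\ell_k$ with respect to $\mathbb B$. When we multiply these densities and $\rho(z_N)$, the ratios telescope to $\rho(z_0)$. For fixed paths, $z_0=z_N+\sum_kx_ky_k$ is a translate of $z_N$. So, given the input, $(z_0,\omega_1,\dots,\omega_N)$ has law
\[
\rho(z_0)\,dz_0\prod_{k=1}^N\{1+x_kh(z_{k-1})\}\,\mathbb B(d\omega_k),\qquad\text{where } z_k=z_0-\sum_{j\le k}x_jy_j .
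\]

\emph{The joint law.} Condition on $\mathcal F_0$, and let $P_k(dx_k\mid x_1,\dots,x_{k-1})$ be the conditional law of $x_k$, which has mean zero. The joint law of the input and the draws is
\begin{equation}\label{eq:joint}
\rho(z_0)\,dz_0\prod_{k=1}^N\Big[\{1+x_kh(z_{k-1})\}P_k(dx_k\mid x_1,\dots,x_{k-1})\Big]\,\mathbb B(d\omega_k).
\end{equation}
Here $z_{k-1}$ depends only on $z_0$ and on $(x_j,\omega_j)_{j<k}$. Each bracket is nonnegative because $|x_k|\le c$. It has total mass one because $P_k$ has mean zero. So \eqref{eq:joint} describes a forward recursion: draw $z_0$, and then at each step draw $x_k$ from the bracket and draw $\omega_k$ from $\mathbb B$, independently of everything drawn so far.

This recursion can be realized with one Brownian motion $\beta'$ and independent auxiliary variables, which are used to generate $z_0$ and the $x_k$. Take for $\omega_k$ the path $t\mapsto\{\beta'(\tau_{k-1}+x_k^2t)-\beta'(\tau_{k-1})\}/x_k$, stopped when it is first one unit above its running minimum. If $x_k=0$, generate $\omega_k$ from the auxiliary variables instead. The $\tau_k$ are stopping times for the filtration generated by $\beta'$ and the auxiliary variables. By the strong Markov property, scaling and symmetry, the resulting variables have law \eqref{eq:joint}, and the increments of $\beta'$ after $\tau_N$ form an independent Brownian motion. Joining the pieces returns $\beta'$. Hence $\beta$ is a standard Brownian motion given $\mathcal F_0$.

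\emph{The errors.} Integrating steps $k+1,\dots,N$ out of \eqref{eq:joint} leaves the same formula with $k$ in place of $N$. This is the law of the construction applied to $x_1,\dots,x_k$, in which $z_k$ is drawn from $\rho$. So $z_k$ has density $\rho$. In the forward recursion, $\tau_k-q_k=\sum_{j\le k}x_j^2(\eta_j-1)$ is a martingale with terminal variance $\frac23\E\sum_jx_j^4$. Doob's inequality gives the stated bound.
\QEDline

We will use the following consequence.

\begin{lemma}\label{lem:close}
For each $n$, apply Theorem~\ref{th:embed} to $N\le n$ martingale differences bounded by a constant, with $c=O(\log n)$. Let $\Pi$ be the polygon through $(q_k,M_k)$. Then
\[
\sup_{t\le q_N}|\beta(t)-\Pi(t)|=O_P(n^{1/4}\sqrt{\log n}).
\]
Suppose also that $T>0$ is $\mathcal F_0$-measurable, $n/T=O_P(1)$, and $q_N/T\to1$ in probability. Then $\{\beta(T)-\beta(T-Tt)\}/\sqrt T$ is a standard Brownian motion on $[0,1]$, and its uniform distance from $\{\Pi(q_N)-\Pi(q_N-q_Nt)\}/\sqrt{q_N}$ tends to zero in probability.
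\end{lemma}

\begin{proof}
A union bound gives $\max_k|z_k|=O_P(c\log n)$, and Theorem~\ref{th:embed} gives $\max_k|\tau_k-q_k|=O_P(\sqrt n)$. On a time range of length $O(n)$, the largest oscillation of Brownian motion over intervals of length $O(\sqrt n)$ is $O_P(n^{1/4}\sqrt{\log n})$. Together with \eqref{eq:track} and the boundedness of the increments, this proves the first claim. Since $\beta$ is independent of $T$, the process $\beta(Tt)/\sqrt T$ is a standard Brownian motion, and so is its time reversal on $[0,1]$. The last claim follows from the first, because this process is bounded and uniformly continuous on $[0,2]$.
\end{proof}

When $x_k=X_{N+1-k}$, the second path in Lemma~\ref{lem:close} is the process $\widehat S$ of the scores $X_1,\dots,X_N$.

\section*{Appendix 2: Proof of convergence for the self-normalized process}

Below, $C$ and $c_0$ denote positive constants depending only on $\lambda$, and $n$ is large. We use three standard facts.

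(F1) For sampling without replacement, $\E(\bar a_k-\lambda_n)^2\le1/(4k)$, and $P(|\bar a_k-\lambda_n|>\epsilon)\le2e^{-2k\epsilon^2}$ by Hoeffding's inequality \citep{hoeffding}. Hence $\sum_k\E(\bar a_k-\lambda)^2=o(n)$ and $P(I_k=0)\le2e^{-c_0k}$. Also, $\E\{\sum_jd_j(a_j-\lambda_n)\}^2\le\sum_jd_j^2$ for constants $d_j$, since the off-diagonal covariances equal $-\lambda_n(1-\lambda_n)/(n-1)$.

(F2) Fix the law of the records, and let $\chi_k$ be a fixed bounded measurable function of patient $k$'s assignment, record and $U_k$. Let $\bar\chi(u)$ be its mean given $U=u$, with the two arms weighted by $1-\lambda$ and $\lambda$. Then $n^{-1}\sum_{k\le nt}\chi_k\to\int_0^t\bar\chi$ uniformly in $t$, in probability. For sums over $\{U_k\le t\}$ this follows from the law of large numbers in each arm, with uniformity by monotonicity applied to the positive and negative parts. One then uses $\max_k|U_k-k/n|\to0$.

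(F3) Suppose that the corresponding vertices of two random polygons on $[0,1]$ differ by $o_P(1)$ in both coordinates, uniformly, and that one polygon converges weakly in $C[0,1]$. Then their uniform distance is $o_P(1)$. To see this, parametrize both by the interpolated vertex index and use the modulus of continuity of the convergent one.

\emph{The running risks.} We do not assume $H_0$ in this step. With $\nu=m_0-\lambda\theta$,
\[
Y_j+a_j\delta_j=\nu(U_j)+\{Y_j-m_{a_j}(U_j)\}-(a_j-\lambda)\theta(U_j).
\]
Let $\tilde r_k$ be defined as $r_k$, but averaging $\nu(U_j)$. Given all the $U_i$ and $a_i$, the terms in braces are independent, bounded and centered. The last terms are controlled by (F1). Projection on an interval is 1-Lipschitz, so for $k\le n-w$ and every law,
\begin{equation}\label{eq:noise}
\E(r_k-\tilde r_k)^2\le C/w+C(\lambda_n-\lambda)^2 .
\end{equation}
Now fix the law, and let $r(u)$ be the point of $J(\delta(u))$ nearest to $\nu(u)$. We claim that
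\begin{equation}\label{eq:consistent}
\sum_k\E\{r_k-r(U_k)\}^2=o(n).
\end{equation}
Choose a continuous $\nu'$ on $[0,1]$ with $\int(\nu-\nu')^2\le\epsilon$. The window averages of $\nu'(U_j)$ are uniformly close to $\nu'(U_k)$, because $\max_k(U_{k+w}-U_k)\to0$ in probability. By Jensen's inequality, the squared window averages of $(\nu-\nu')(U_j)$ over $k\le n-w$ sum to at most $\sum_j(\nu-\nu')^2(U_j)$, whose mean is at most $n\epsilon$. The last $w$ indices contribute $O(w)$. So the left side of \eqref{eq:consistent} is at most $Cn\epsilon+o(n)$, which proves the claim. Under $H_0$ we have $r=m_0$.

\emph{Part (a).} For fixed risks put $\tilde r_k=\pi_k$. Let $\widetilde X_k$ be the score \eqref{eq:score} with $(I_k,\bar a_k,r_k)$ replaced by $(1,\lambda,\tilde r_k)$. By (F1) and \eqref{eq:noise}, $\sum_k\E(X_k-\widetilde X_k)^2=o(n)$. Both arrays are bounded, so $Q_n=\sum_k\widetilde X_k^2+o_P(n)$. Moreover,
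\[
\E(\widetilde X_k^2\mid\G_k)=\frac{1-\bar a_k}{(1-\lambda)^2}\,v_{0k}+\frac{\bar a_k}{\lambda^2}\,v_{1k},
\]
where $v_{0k}=\E\{(Y_k^{(0)}-\tilde r_k)^2\mid\G_n\}$ and $v_{1k}=\E\{(Y_k^{(1)}-\tilde r_k+\delta_k)^2\mid\G_n\}$. The differences $\widetilde X_k^2-\E(\widetilde X_k^2\mid\G_k)$ are bounded and orthogonal. Using (F1) again,
\[
Q_n=T_0+o_P(n),\qquad T_0=1+\sum_k\left(\frac{v_{0k}}{1-\lambda}+\frac{v_{1k}}{\lambda}\right).
\]
For fixed risks, $T_0=nV_\pi+O_P(\sqrt n)$. For running risks, $\tilde r_k$ is $\G_n$-measurable, so $T_0\ge\sum_k\sigma^2(U_k)=nV+O_P(\sqrt n)$. In both cases $T_0$ is $\G_n$-measurable, $n/T_0=O_P(1)$ and $Q_n/T_0\to1$. Lemmas~\ref{lem:mart} and~\ref{lem:close}, with $\mathcal F_0=\G_n$ and $c=b$, give $\widehat S\Rightarrow W$. All the bounds used are uniform over the law of the records.

\emph{Part (b).} Define
\[
X_k^\circ=(1-a_k)\frac{Y_k-m_0(U_k)}{1-\lambda}-a_k\frac{Y_k-m_1(U_k)}{\lambda}.
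\]
By (F1) and \eqref{eq:consistent}, $\sum_k\E(X_k-X_k^\circ)^2=o(n)$. Also, $|\Xor_k-X_k^\circ|$ is at most $C|\bar a_k-\lambda|$ when $I_k=1$ and at most $Ck$ when $I_k=0$. So $\sum_k\E(\Xor_k-X_k^\circ)^2=o(n)$ by (F1). All three arrays have mean zero given $\G_k$, so Doob's inequality yields
\begin{equation}\label{eq:sums}
\max_k\Big|\sum_{i\le k}(X_i-X_i^\circ)\Big|+\max_k\Big|\sum_{i\le k}(\Xor_i-X_i^\circ)\Big|=o_P(\sqrt n).
\end{equation}
By the Cauchy--Schwarz inequality and (F2),
\begin{equation}\label{eq:clock}
\sum_k|X_k^2-(X_k^\circ)^2|=o_P(n),\qquad \max_k|Q_k/n-v(k/n)|=o_P(1).
\end{equation}
Replacing $\bar a_i$ by $\lambda$ in the $i$th term of $s_k^2$ changes that term by at most $C|\bar a_i-\lambda|$ when $I_i=1$, and by at most $Ci^2$ otherwise. So (F1) and (F2) give $\max_k|s_k^2/n-v(k/n)|=o_P(1)$. Since $\max_k|\sum_{i\le k}X_i^\circ|=O_P(\sqrt n)$, the vertices of $\widehat S$ and $\Sor$ are uniformly close. Part (a) and (F3) finish the proof.
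\QEDline

\section*{Appendix 3: Proof of the properties of the exact process}

The split depends only on the assignments, on which we condition. The pilot and the main sample are therefore independent trials satisfying the standing assumption. In limit statements their treated fractions tend to $\lambda$, and $n'\to\infty$, $N/n\to1$.

\emph{Part (a).} Let $\mathcal F_k$ be generated by the pilot and by the $\sigma$-field $\G_{N-k}$ of the main sample. By Lemma~\ref{lem:mart}, the $x_k$ are martingale differences for this filtration, and $|x_k|\le b\le c$. By Theorem~\ref{th:embed}, $\beta$ is a Brownian motion independent of $\mathcal F_0$, and hence of $T$. Scaling and time reversal show that \eqref{eq:What} is a standard Brownian motion.

\emph{Part (b).} Applying \eqref{eq:clock} to each part of the sample gives $T/n\to V$ and $q_N/n\to V$ in probability. By Lemma~\ref{lem:close}, $\widehat W$ is uniformly within $o_P(1)$ of the process $\widehat S$ of the main sample.

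Index the vertices of that polygon by the full sample, giving each pilot patient the score zero. A patient's value of $X^\circ$ does not depend on the sample in which the patient is placed. Over the pilot, the partial sums of $X^\circ$ are uniformly $O_P(\sqrt{n'})$, and the squares sum to $O(n')$. By \eqref{eq:sums} and \eqref{eq:clock} for the main sample, the $k$th vertex is therefore
\begin{equation}\label{eq:vertex}
\Big(v(k/n)/V,\ (nV)^{-1/2}\sum_{i\le k}X_i^\circ\Big)+o_P(1),
\end{equation}
uniformly in $k$, where the sum is over the full sample. Appendix 2 shows the same for $\Sor$. Now apply (F3).

\emph{Part (c).} Let $X_k^r$ be the score \eqref{eq:score} with $(I_k,\bar a_k,r_k)$ replaced by $(1,\lambda,r(U_k))$. In the sense of (F2), its mean function is $\theta$, so its second-moment function $\zeta$ satisfies $\zeta\ge\theta^2$. Put $H(t)=\int_0^t\theta$ and $K(t)=\int_0^t\zeta$. By (F1), \eqref{eq:consistent} and (F2), applied to both parts of the sample, we have uniformly in $k$
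\[
\frac{M_N-M_k}{n}=H(1-k/N)+o_P(1),\qquad
\frac{q_N-q_k}{n}=K(1-k/N)+o_P(1),\qquad
\frac Tn=K(1)+o_P(1).
\]
Since $H$ is continuous, starts at zero and is not identically zero, there are $0<t_1<t_2\le1$ such that $H$ has no zero on $[t_1,t_2]$ and $H(t_1)\ne H(t_2)$. Then $0<K(t_1)<K(t_2)$. The construction is symmetric under a change of sign, so we may suppose that $H>0$ on $[t_1,t_2]$.

Condition on the data, and draw $\omega_N,\dots,\omega_1$ in that order. With $\epsilon=b/c=1/\log(n+3)$, the density $\ell_k$ in \eqref{eq:ell} lies between $(1-\epsilon)e^{-\epsilon y_k}$ and $(1+\epsilon)e^{\epsilon y_k}$. So $\ell_k\to1$ in $L^2(\mathbb B)$, uniformly in $k$, the data and the earlier draws. By the Cauchy--Schwarz inequality, $y_k-1$ and $\eta_k-1$ have conditional means that are uniformly $o(1)$, and bounded conditional second moments. Doob's inequality gives
\[
\max_k|\beta(\tau_k)|=o_P(n),\qquad\max_k|\tau_k-q_k|=o_P(n).
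\]
By \eqref{eq:track}, $z_k=z_N+M_N-M_k+\beta(\tau_k)-\beta(\tau_N)$. Hence $z_k/n=H(1-k/N)+o_P(1)$ uniformly.

Let $k_1=\lceil N(1-t_2)\rceil$ and $k_2=\lfloor N(1-t_1)\rfloor$. With probability tending to one, $z_k>0$ for all $k_1\le k\le k_2$. On that event, \eqref{eq:mult} gives $y_k=E_k/(1+x_k/c)$ for $k_1<k\le k_2$. The $E_k$ are independent of the data, so
\[
\beta(\tau_{k_2})-\beta(\tau_{k_1})
=\sum_{k_1<k\le k_2}\frac{x_k^2}{c+x_k}+O_P(\sqrt n)
\ge\frac{n\{K(t_2)-K(t_1)+o_P(1)\}}{2c}.
\]
Finally, $\tau_{k_2}/n\to K(1)-K(t_1)<K(1)$, so $\tau_{k_2}<T$ with probability tending to one. The displayed increment, divided by $\sqrt T$, is then at most $2\|\widehat W\|$. Thus $\|\widehat W\|$ grows at least as a positive multiple of $\sqrt n/\log n$.
\QEDline

\section*{Appendix 4: Proof of local efficiency}

Expectations here are under $P$. The likelihood ratio of a local alternative, for the observed data and the auxiliary randomness, is
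\[
L_n=\prod_i(1+n^{-1/2}G_i),\qquad G_i=f_{a_i}(U_i)\{Y_i-m_{a_i}(U_i)\}.
\]
In order of enrollment, the $G_i$ are independent, bounded and centered. Hence $\sup_n\E L_n^2<\infty$, and $\log L_n=\Lambda_n-\varsigma^2/2+o_P(1)$, where
\[
\Lambda_n=n^{-1/2}\sum_iG_i,\qquad
\varsigma^2=\int_0^1\{(1-\lambda)m_0(1-m_0)f_0^2+\lambda m_1(1-m_1)f_1^2\}.
\]
By \eqref{eq:vertex} and the continuity of $\widehat W$, for each $u$,
\[
\widehat W\{v(u)/V\}=(nV)^{-1/2}\sum_{i:\,U_i\le u}X_i^\circ+o_P(1).
\]
The function $v/V$ maps $[0,1]$ onto itself, and the law of $\widehat W$ does not depend on $n$. The multivariate central limit theorem therefore gives $(\widehat W,\Lambda_n)\Rightarrow(W,\Lambda)$. The limit is centered and jointly Gaussian, with $\operatorname{Var}\Lambda=\varsigma^2$. The mean function of $X_i^\circ G_i$ is $\vartheta$, so $\operatorname{Cov}\{W(t),\Lambda\}=\mu_\vartheta(t)$. Put $L=\exp(\Lambda-\varsigma^2/2)$. Tilting a Gaussian law in this way shifts its mean by the covariance, so $\E\{\phi(W)L\}=\E\phi(W+\mu_\vartheta)$ for all bounded measurable $\phi$.

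\emph{Part (a).} If $\phi$ is bounded and continuous, uniform integrability of $L_n$ gives $\E\{\phi(\widehat W)L_n\}\to\E\{\phi(W)L\}$. A bounded measurable $\phi$ can be approximated in $L^2$ of Wiener measure by a bounded continuous $\phi'$. Because $\widehat W$ is exactly Brownian under $P$,
\[
|\E\{(\phi-\phi')(\widehat W)L_n\}|^2\le\E L_n^2\cdot\E\{(\phi-\phi')(W)^2\}
\]
for every $n$. The same bound holds with $(W,L)$ in place of $(\widehat W,L_n)$. So the convergence extends to $\phi$.

\emph{Part (b).} At a least favorable alternative, $\varsigma^2=\int f^2\sigma^2$. Let $\Gamma(u)=\sqrt V\,W\{v(u)/V\}$. The Wiener integral $\int f\,d\Gamma$ has variance $\int f^2\sigma^2$. Its covariance with $\Lambda$ is $\int f\vartheta$, which is the same number. So $\Lambda=\int f\,d\Gamma$ almost surely, and $L$ is a measurable function of $W$.

By tightness, pass to a subsequence along which $(\psi_n,\widehat W)\Rightarrow(\psi,W)$ under $P$, and put $\phi(W)=\E(\psi\mid W)$. Then $\E\phi(W)\le\alpha$. For any $\vartheta$, the triple $(\psi_n,\widehat W,L_n)$ is tight. In each of its limit points, the third coordinate is the function of $W$ just identified, so the limit is unique. By uniform integrability,
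\[
\E(\psi_nL_n)\to\E(\psi L)=\E\{\phi(W)L\}=\E\phi(W+\mu_\vartheta).
\]
\QEDline

\section*{Appendix 5: Proof of the limit of the marginal process}

In the next two steps we use $\lambda_n$ in place of $\lambda$ in the definitions of $X_i^\circ$ and $g$, which does not affect any limit. Write $g_i=g(U_i)$, $\bar g_k=k^{-1}\sum_{i\le k}g_i$ with $\bar g_0=0$, and $\Delta_k=A_k-\lambda_nk$.

\emph{Linearization.} From $(1-\lambda_n)k=k-A_k+\Delta_k$ and $\lambda_nk=A_k-\Delta_k$ we obtain
\[
B_k=\sum_{i\le k}\left\{\frac{(1-a_i)Y_i}{1-\lambda_n}-\frac{a_iY_i}{\lambda_n}\right\}+\Delta_k\hat g_k,
\qquad \hat g_k=\frac{\hat p_{0k}}{1-\lambda_n}+\frac{\hat p_{1k}}{\lambda_n}.
\]
This holds also when an arm is empty among the first $k$ patients. Under $H_0$, the $i$th summand equals $\delta_i+X_i^\circ-(a_i-\lambda_n)g_i$. Therefore
\[
B_k-\sum_{i\le k}\delta_i=\sum_{i\le k}X_i^\circ-\sum_{i\le k}(a_i-\lambda_n)(g_i-\bar g_k)+\Delta_k(\hat g_k-\bar g_k).
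\]
The sequence $\Delta_k/(n-k)$, $k<n$, is a martingale in increasing $k$. Doob's inequality gives $\E\max_{k\le j}\Delta_k^2\le4j$ for $j\le n/2$, and symmetry then gives $\max_k|\Delta_k|=O_P(\sqrt n)$. The factor $\hat g_k-\bar g_k$ is bounded, and by (F2) it tends to zero uniformly over $k\ge\epsilon n$. Splitting at $\epsilon n$ and letting $\epsilon\downarrow0$ shows that the last term is $o_P(\sqrt n)$, uniformly in $k$.

\emph{A martingale representation.} The updating formula for a sample covariance, which follows by induction on $k$, reads
\[
\sum_{i\le k}(a_i-\lambda_n)(g_i-\bar g_k)=\sum_{i\le k}(a_i-\bar a_i)(g_i-\bar g_{i-1}).
\]
So, uniformly in $k$,
\[
B_k-\sum_{i\le k}\delta_i=\sum_{i\le k}\xi_i+o_P(\sqrt n),\qquad \xi_i=X_i^\circ-(a_i-\bar a_i)(g_i-\bar g_{i-1}).
\]
The $\xi_i$ are bounded and $\G_{i-1}$-measurable, and $\E(\xi_i\mid\G_i)=0$. Since $X_i^\circ$ is centered given $(\G_i,a_i)$,
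\[
\E(\xi_i^2\mid\G_i)=\sigma^2(U_i)+\lambda(1-\lambda)(g_i-\bar g_{i-1})^2+O(|\bar a_i-\lambda|+|\lambda_n-\lambda|).
\]
The updating formula for a sample variance gives $\sum_{i\le k}(g_i-\bar g_{i-1})^2=\sum_{i\le k}(g_i-\bar g_k)^2+O(\log n)$. By (F1), (F2) and Doob's inequality, $n^{-1}\sum_{i\le nt}\xi_i^2\to v^\dagger(t)$ uniformly, in probability. Lemma~\ref{lem:close}, applied to $\xi_n,\dots,\xi_1$ with $T=nv^\dagger(1)$, now gives the first limit in the theorem.

\emph{The variance estimate.} Put $\bar m_a(t)=t^{-1}\int_0^tm_a$. By (F2), uniformly for $t\ge\epsilon$,
\[
\frac{\tilde s^2_{\lfloor nt\rfloor}}n\to t\left\{\frac{\bar m_0(1-\bar m_0)}{1-\lambda}+\frac{\bar m_1(1-\bar m_1)}{\lambda}\right\}
=v(t)+\frac{\D_t(m_0)}{1-\lambda}+\frac{\D_t(m_1)}{\lambda}.
\]
For $k\le n^{1/3}$ we have $\tilde s_k^2\le n^{2/3}$. By (F1), with probability tending to one, $\tilde s_k^2\le Ck$ for all larger $k$. So the convergence is uniform on $[0,1]$. The identity
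\[
\frac{x^2}{1-\lambda}+\frac{y^2}{\lambda}=\lambda(1-\lambda)\left(\frac{x}{1-\lambda}+\frac{y}{\lambda}\right)^2+(x-y)^2,
\]
applied to $x=m_0-\bar m_0(t)$ and $y=m_1-\bar m_1(t)$ and integrated over $[0,t]$, shows that the limit is $v^\dagger(t)+\D_t(m_0-m_1)$. Under $H_0$, $m_0-m_1=\delta$. This proves the second limit.

The limits of $\tilde S_n$ and $\max_k|\tilde S_k|$ follow because $v^\dagger$ is continuous and nondecreasing, and $\D_1(\delta)=\operatorname{Var}(\delta)$. The correction stated after the theorem is justified by (F2), which gives $n^{-1}\sum_{i\le nt}(\delta_i-\bar\delta_{\lfloor nt\rfloor})^2\to\D_t(\delta)$ uniformly.
\QEDline

\end{document}
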